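# Maintaining Perfect Matchings at the Optimal Competitive Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the two-stage matching model of Matuschke, Schmidt-Kraepelin and Verschae, a perfect matching on points of a metric space must be repaired after $2k$ further points arrive. The matching is $(\alpha,\beta)$-robust if both solutions are $\alpha$-approximate and the repair deletes at most $\beta k$ edges. For unknown $k$, constant factors were known only on the line, where $(10,2)$ is achievable.

We give a polynomial-time $(9,1)$-robust algorithm for every metric. We then determine the exact threshold for constant recourse, an explicit constant $\alpha^*\approx4.623$. For every $\alpha>\alpha^*$, a constant $\beta$ suffices in all metrics. For every $\alpha<\alpha^*$, no constant $\beta$ suffices, even on the line.

## 1 Introduction

Two new points can force a min-cost perfect matching to exchange all of its edges. When edges stand for commitments, one prefers a somewhat more expensive matching that is easy to repair. Matuschke, Schmidt-Kraepelin and Verschae [10] formalized this trade-off as follows.

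Let $(\mathcal X,c)$ be a metric space. In Stage 1 we receive the complete graph $G_1$ on an even set $V_1\subseteq\mathcal X$ and choose a perfect matching $M_1$. In Stage 2, $2k$ new points extend $G_1$ to a complete graph $G_2$, and we reply with a perfect matching $M_2$ of $G_2$. Let $O_i$ be a min-cost perfect matching of $G_i$. The matching $M_1$ is *two-stage $(\alpha,\beta)$-robust* if $c(M_1)\le\alpha c(O_1)$ and, for every $k$ and all arrivals, some reply satisfies
$$c(M_2)\le\alpha\,c(O_2)\qquad\text{and}\qquad |M_1\setminus M_2|\le\beta k .$$
We call $\alpha$ the *competitive factor* and $\beta$ the *recourse factor*.

If $k$ is announced in advance, the factors $(3,1)$ are achievable in every metric [10]. For unknown $k$, the main theorem of [10] gives $(10,2)$ on the real line. We study unknown $k$ throughout.

### Our Results and Techniques

Our first result removes the restriction to the line and improves both factors.

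**Theorem 1.** *In every metric space, $G_1$ has a two-stage $(9,1)$-robust perfect matching. The matching and its replies can be computed in polynomial time.*

The algorithm applies doubling to min-cost matchings of increasing cardinality; see Section 2. Its recourse factor is optimal, as two distant points with one arrival next to each show. Our main result identifies the best competitive factor for constant recourse.

**Theorem 2.** *Let $\alpha^*$ be the constant defined in (1) below.*

1. *For every $\alpha>\alpha^*$ there is a $\beta$ such that every instance in every metric space has a two-stage $(\alpha,\beta)$-robust matching.*
2. *For every $\alpha<\alpha^*$ and every $\beta$, some instance on the line has no two-stage $(\alpha,\beta)$-robust matching.*

We prove that $4<\alpha^*<4.7$, and numerical integration gives $\alpha^*\approx4.623$. Thus general metrics are no harder than the line, and the factor $3$ for known $k$ is out of reach when $k$ is unknown. Part 1 is an existence statement, with no claim on running time. We do not decide the case $\alpha=\alpha^*$, nor the best factor for $\beta=1$, which lies in $[\alpha^*,9]$.

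Both parts of Theorem 2 rest on a two-state problem, which we solve in Section 3. A stretch of the line can be matched in two ways. As $k$ grows, the adversary can treat ever shorter stretches separately, and the relative cost of the two options evolves as a martingale. Section 4 realizes every finite martingale on the line, which gives the lower bound.

For the upper bound we show that every metric has this structure approximately. After a small perturbation in favor of $O_1$, the optimal solutions for different $k$ differ from $O_1$ along paths that intersect in few segments, up to a small error. We run the two-state strategy on these paths in Section 5 and analyze the reply in Section 6. Deferred proofs are in the appendix.

### Related Work

The closest work is [10]. We use its idea of closing alternating paths by edges that can be deleted later, and our switching rule refines its rule of augmenting only along heavy paths. De Berg, Schmidt-Kraepelin and Ștef [2] still report the bounds of [10] for the two-stage model in 2026, and we know of no improvement.

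If pairs arrive one at a time, constant worst-case recourse and a constant competitive factor are incompatible, even on the line. Bhore, Filtser and Tóth [3] proved this, and [2] extends it to recourse $o(\log n)$. For bipartite matching on the line, logarithmic amortized recourse allows a constant factor [6, 11]. Hassin and Rubinstein [7] study matchings that are good for all cardinalities at once under a maximization objective.

Several of our tools are borrowed. Doubling is standard for incremental problems [9], and the factor $9$ arises as in linear search [1]. Our potentials are Bellman functions in the tradition of Burkholder [4]. We refine partitions by an energy argument as in [5], and we derandomize by fair division [13]. A related fair splitting of intervals appears in [2].

## 2 Recourse Factor One

Let $\Gamma$ be obtained from $G_1$ by viewing each edge $e$ as a segment of length $c(e)$. Its path metric extends $c$ on $V_1$. A *chain* is a finite union of subsegments of $\Gamma$, where finite point sets are ignored. Its *boundary* $\partial S$ is its set of points of odd degree, so $\partial(S\Delta S')=\partial S\,\Delta\,\partial S'$. The *defects* of a chain $X$ are $D(X):=\partial X\,\Delta\,V_1$.

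Let $\operatorname{pm}(U)$ be the minimum cost of a perfect matching on $U$. The triangle inequality gives $\operatorname{pm}(\partial S)\le c(S)$ and $\operatorname{pm}(U\Delta U')\le\operatorname{pm}(U)+\operatorname{pm}(U')$.

In Stage 2 we always write $Y:=O_2\cap E(G_1)$. Note that $|D(Y)|\le2k$. Both of our algorithms construct a sequence of chains and apply the following lemma.

**Lemma 3.** *Let $X_0,\dots,X_m$ be chains with $D(X_0)=\emptyset$ and $X_m=\emptyset$, and let $\operatorname{len}_t:=\sum_{j\ge t}c(X_j\Delta X_{j+1})$. There is a perfect matching $M_1$ with $c(M_1)\le\operatorname{len}_0$ and the following property. For all arrivals, every $t$, and every chain $Y'$ with $\partial Y'=\partial Y$, some reply deletes at most $|D(X_t)|/2$ edges and satisfies*
$$c(M_2)\le\operatorname{len}_t+c(X_t\Delta Y')+c(O_2\setminus Y).$$

*Proof.* Write $D_t:=D(X_t)$. We construct matchings $\emptyset=N_m\subseteq\dots\subseteq N_0$ in $G_1$ whose sets $U_t$ of exposed vertices satisfy
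$$|U_t|\le|D_t|\qquad\text{and}\qquad c(N_t)+\operatorname{pm}(U_t\Delta D_t)\le\operatorname{len}_t .$$
Given $N_{t+1}$, take a min-cost perfect matching on $U_{t+1}\Delta D_t$. It costs at most $\operatorname{pm}(U_{t+1}\Delta D_{t+1})+c(X_t\Delta X_{t+1})$. Obtain $N_t$ by adding those of its edges that have both ends in $U_{t+1}$. The remaining edges form a perfect matching on $U_t\Delta D_t$ that matches $U_t\setminus D_t$ into $D_t\setminus U_t$. This proves both invariants.

Let $M_1:=N_0$. The reply keeps $N_t$ and matches all other points optimally. The new edges cost at most $\operatorname{pm}(U_t\Delta D_t)+\operatorname{pm}(D_t\Delta D(Y))+c(O_2\setminus Y)$, and the middle term is at most $c(X_t\Delta Y')$. ∎

**Algorithm 1** works as follows:

- (i) For each integer $j$, let $J_j$ be a min-cost matching of the largest cardinality attainable at cost at most $2^j$.
- (ii) Let $j_0:=\lceil\log_2c(O_1)\rceil$. Apply Lemma 3 to $J_{j_0},J_{j_0-1},\dots,\emptyset$.

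*Proof of Theorem 1.* We have $c(M_1)\le3\cdot2^{j_0}<6c(O_1)$. In Stage 2 take $Y'=Y$. If $Y=\emptyset$, we reply using the empty chain. Otherwise we use $J_j$ with $j:=\min\{j_0,\lceil\log_2c(Y)\rceil\}$. It has at least as many edges as $Y$, so at most $k$ edges are deleted. Moreover,
$$c(M_2)\le2\sum_{i\le j}2^i+c(Y)+c(O_2\setminus Y)\le8c(Y)+c(O_2)\le9c(O_2).$$
Repetitions in the sequence can be skipped, so one min-cost matching per cardinality suffices. The running time is therefore polynomial. ∎

## 3 A Two-State Problem

Consider a stretch of the line of length $1$, of which $O_1$ covers a fraction $p$. In *state* $0$ we use the covered part, and in state $1$ its complement. State $z$ thus costs $|z-p|$, and changing the state costs $1$. If we are in state $z$ and the second stage optimum is in state $y$, we pay $|z-y|$ for the repair against a budget of $\alpha|y-p|$. Accordingly, for $\alpha\ge1$ let
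$$h_z(p):=\max_{y\in\{0,1\}}\bigl(|z-y|-\alpha|y-p|\bigr),\qquad h(x,p):=(1-x)h_0(p)+xh_1(p).$$
Here $x\in[0,1]$ is the probability of state $1$. The functions $h_0,h_1$ are convex, and $|h_1-h_0|\le1$.

**Definition 4.** An *$\alpha$-potential* is a function $f:[0,1]^2\to\mathbb R_{\ge0}$ with the following properties.

- (P1) $f(x,p)$ is $1$-Lipschitz in $x$ and concave in $p$.
- (P2) For all $x,p$ there is an $x'$ with $f(x',p)+h(x',p)\le0$ and $f(x,p)\ge|x-x'|+f(x',p)$.

Informally, $f$ pays for all state changes at finer scales.

We now define $\alpha^*$. For $\gamma>1/2$, let $s_1>0$ solve $\gamma(1+e^{-s_1/\gamma})-s_1=1$. Define an increasing function $L=L_\gamma$ on $[-1,1]$ by
$$L(s):=\gamma(1+e^{s/\gamma})+s\qquad\text{for }|s|\le s_1 .$$
If $s_1<1$, let $m_1:=L(s_1)-1$. For $s_1\le s\le1$ put $L(s):=1+m(s)$ and $L(-s):=2/v(s)-1$, where
$$v=1+\ln(m/m_1),\qquad(1+s)\,m'=mv+2,\qquad m(s_1)=m_1 .$$
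Finally,
$$\alpha^*:=\min_{\gamma>1/2}L_\gamma(1).\tag{1}$$
Numerically, the minimum is attained near $\gamma=0.83$. If the first formula for $L$ were used on all of $[-1,1]$, the minimum would be the ratio $4.591\ldots$ of randomized linear search [8].

**Lemma 5.** *The minimum in (1) exists, and $4<\alpha^*<4.7$. Moreover:*

1. *There is an $\alpha^*$-potential with $f(0,p)\le(\alpha^*-2)p$ for all $p$.*
2. *For $1\le\alpha<\alpha^*$ there is no $\alpha$-potential.*

The proof is in Appendix A.

## 4 Optimal Competitive Factor – Lower Bound

Fix $\alpha\ge1$ and $\beta$, and assume that every instance on the line has an $(\alpha,\beta)$-robust matching. We construct an $\alpha$-potential. By Lemma 5, this proves part 2 of Theorem 2.

A *scenario* is a finite rooted tree with branching probabilities, together with weights $1=w_{-1}\le w_0\le\dots\le w_{T-1}$. All leaves have depth $T$ and carry a label $0$ or $1$. Let $p_u$ be the probability that a random descent from node $u$ ends at label $1$. For $r\ge1$ define
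$$(\mathcal T_{r,p}\varphi)(x):=\min_{x'\in[0,1]}\bigl(|x-x'|+r\varphi(x')+(r-1)h(x',p)\bigr).$$
For a leaf $u$ let $\varphi_u(x):=|x-p_u|$. For an inner node of depth $i$ let $\varphi_u:=\mathcal T_{w_i/w_{i-1},\,p_u}\bar\varphi$, where $\bar\varphi$ is the expectation of the children's functions. All $\varphi_u$ are affine with slope in $[-1,1]$. The function of the root is the *value* of the scenario.

**Lemma 6.** *The value of every scenario is at most $1+\alpha$.*

*Proof.* Choose any numbers $x_u\in[0,1]$ with $x_u=p_u$ at the leaves. Let $(x_i,p_i)$ be the numbers at depth $i$ of a random descent, and let $\Lambda_i:=\sum_{j>i}\mathbb E|x_j-x_{j-1}|$. Unrolling the recursion bounds the value by
$$1+\Lambda_0+\sum_{i<T}(w_i-w_{i-1})\bigl(\Lambda_i+\mathbb E\,h(x_i,p_i)\bigr).\tag{2}$$
We obtain suitable $x_u$ from a robust matching. Let $0<\varepsilon<1$. Constants in $\mathcal O(\cdot)$ may depend on $\alpha$ and the scenario.

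*The instance.* Fix an integer $C\ge2\beta+1$. The interval $[0,1]$ is the only *cell* of depth $0$, and its type is the root. Suppose there are $K_i$ cells of depth $i$. Divide each into at least $K_iC^{\lceil\alpha/\varepsilon\rceil}/\varepsilon$ equal *periods*. Divide each period of a cell of type $u$ into cells of depth $i+1$, one for each child of $u$, in proportion to the branching probabilities.

Let $P:\mathbb R\to\{0,1\}$ be given by the leaf labels on $[0,1]$, and let it vanish elsewhere. Let $V_1$ be the set of jumps of $P$. Take an $(\alpha,\beta)$-robust matching $M_1$. Then $c(M_1)\le\alpha$.

*The numbers $x_u$.* Rank the edges of $M_1$ by decreasing length. For each $i<T$, pigeonholing gives $d_i=K_iC^j$ with $0\le j\le\lceil\alpha/\varepsilon\rceil$ such that the edges with ranks in $(d_i,Cd_i]$ have total length at most $\varepsilon$. The $d_i$ are nondecreasing.

Identify each edge with the indicator function of its interval. Let $X_i$ be the sum modulo $2$ of the $d_i$ longest edges, and let $R_i$ be the set of all other edges. Put $X_T:=P$, which is the sum of all edges. For $u$ of depth $i$, let $x_u$ be the average of $X_i$ over the cells of type $u$.

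Since $X_i$ has at most $2d_i$ jumps, it is constant on the periods of the depth-$i$ cells, except for periods of total length $\mathcal O(\varepsilon)$. Hence
$$\Lambda_i\le\sum_{j>i}\|X_j-X_{j-1}\|_1+\mathcal O(\varepsilon)\le c(R_i)+\mathcal O(\varepsilon).$$

*The arrivals.* Fix $i<T$. At a point $t$ of a depth-$i$ cell of type $u$, let $y(t)$ attain the maximum defining $h_{X_i(t)}(p_u)$. Let $y=0$ outside $[0,1]$. Then $y$ has at most $4d_i$ jumps, so it too is constant on most periods. Therefore
$$\|X_i-y\|_1-\alpha\|P-y\|_1\ge\mathbb E\,h(x_i,p_i)-\mathcal O(\varepsilon).$$
Shift the jumps of $y$ slightly to avoid $V_1$, and let them arrive. Then $k\le2d_i$ and $c(O_2)\le\|P-y\|_1$.

The reply deletes at most $(C-1)d_i$ edges, so it loses length at most $\varepsilon$ from $R_i$. Modulo $2$, the edges of $M_2$ sum to $P+y$ and those of $R_i$ to $P+X_i$. Thus
$$\alpha\|P-y\|_1\ge c(M_2)\ge c(R_i)+\|X_i-y\|_1-2\varepsilon .$$
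It follows that $\Lambda_i+\mathbb E\,h(x_i,p_i)\le\mathcal O(\varepsilon)$. Also $\Lambda_0\le\alpha+\mathcal O(\varepsilon)$. Insert these bounds in (2) and let $\varepsilon\to0$. ∎

Let $f(x,p)$ be the supremum of the values at $x$ of all scenarios whose root has probability $p$. It is finite by Lemma 6.

**Lemma 7.** *The function $f$ is an $\alpha$-potential.*

*Proof.* It is $1$-Lipschitz in $x$, and scenarios with $T=1$ and $w_0=1$ show that $f\ge0$.

Let $\varphi$ be affine with slope in $[-1,1]$, and fix $p$. Suppose that $\varphi+h$ has slope $z\ge0$. Then $\mathcal T_{r,p}$ multiplies $(\varphi+h)(0)$ by $r$ and replaces $z$ by $\min\{rz,\,1+h_1-h_0\}$. The case $z\le0$ is symmetric. Hence $\mathcal T_{r,p}\mathcal T_{r',p}=\mathcal T_{rr',p}$, the operator $\mathcal T_{1,p}$ is the identity, and leaf functions are fixed points.

By inserting layers of nodes with one child, we can therefore give any two scenarios the same depth and weights without changing their values. Joining them under a new root with $w_0=1$ yields any convex combination of their values and root probabilities. This proves (P1). It also shows that the values with root probability $p$ form a convex set $\mathcal K_p$.

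Adding a new root above a scenario shows that $\mathcal T_{r,p}\mathcal K_p\subseteq\mathcal K_p$. The set $\{r(\varphi+h)-h:r\ge1,\ \varphi\in\mathcal K_p\}$ of affine functions is convex. The minimax theorem [12] now gives
$$f(x,p)\ge\min_{x'}\ \sup_{r\ge1}\Bigl(|x-x'|+f(x',p)+(r-1)\bigl(f(x',p)+h(x',p)\bigr)\Bigr).$$
The right side is finite, so its minimizer satisfies (P2). ∎

## 5 Optimal Competitive Factor – Stage 1

From now on $\alpha=\alpha^*$, and $f$ is the potential from part 1 of Lemma 5. Fix a small $\varepsilon>0$ and let $K:=\lceil\varepsilon^{-2}\rceil$. A second parameter $\eta>0$ is chosen last, sufficiently small in terms of $\varepsilon$. Constants in $\mathcal O(\cdot)$ are absolute. Those in $\mathcal O_\varepsilon(\cdot)$ may depend on $\varepsilon$, but not on $\eta$ or the instance.

### Structure of optimal chains

Stretch each edge outside $O_1$ by a factor in $[1+\varepsilon,1+2\varepsilon]$, and let $\mu$ denote the new *length*. Choose the factors generically, so that distinct edge sets with the same boundary have distinct lengths. If $\partial C=\emptyset$, then $c(C\cap O_1)\le c(C\setminus O_1)$ by optimality of $O_1$. Therefore
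$$\mu(O_1\Delta C)\ge\mu(O_1)+\tfrac{\varepsilon}{3}\mu(C)\qquad\text{whenever }\partial C=\emptyset .\tag{3}$$

An edge set is *tight* if it is the shortest chain with its boundary. In particular, $O_1$ is tight. The symmetric difference of two tight sets is a forest, since flipping a cycle of it in both sets would preserve their total length.

A forest $R$ decomposes into $|\partial R|/2$ paths and has at most $|\partial R|$ points of degree at least $3$. Hence
$$|\partial(Z\cap Z')|\le|\partial Z|+|\partial Z'|+|\partial R|\qquad\text{for chains }Z,Z'\subseteq R.\tag{4}$$

A *scale* $\lambda$ is an integer power of $2$. Define
$$\|S\|_\lambda:=\inf_{S'}\bigl(\mu(S\Delta S')+\lambda|\partial S'|\bigr),\qquad F(\lambda):=\min_X\bigl(\mu(X)+\lambda|D(X)|\bigr),$$
where $S'$ and $X$ range over chains. Both are nondecreasing in $\lambda$, and $\|\cdot\|_\lambda$ is subadditive under $\Delta$.

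Removing a partially used edge from $X$ does not increase the number of defects. So $F(\lambda)$ is attained by a tight edge set $B_\lambda$. Let $Q_\lambda:=O_1\Delta B_\lambda$ and $n(\lambda):=|\partial Q_\lambda|=|D(B_\lambda)|$. The function
$$w_\lambda(S):=\mu(B_\lambda\Delta S)-\mu(B_\lambda)$$
is additive on disjoint chains. Optimality of $B_\lambda$ gives $w_\lambda(S)\ge-\|S\|_\lambda\ge-\lambda|\partial S|$.

The next lemma is the central structural fact. It is proved in Appendix B.

**Lemma 8.** *Let $J$ be tight and $R:=J\Delta B_\lambda$.*

1. *Let $S$ be a chain and $N:=|\partial R|+|\partial S|$. There are $Z\subseteq R$ and $S'\subseteq S\setminus R$, each with $\mathcal O(N)$ boundary points, such that $\partial Z\,\Delta\,\partial S'=\partial S$ and $w_\lambda(Z)+w_\lambda(S')\le w_\lambda(S)+\mathcal O(\lambda N)$.*
2. *Let $N:=|\partial R|+n(\lambda)$. There is $Z\subseteq R$ with $|\partial Z|=\mathcal O(N)$ and $\mu(Z\Delta(Q_\lambda\cap R))=\mathcal O_\varepsilon(\lambda N)$.*
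3. *If $S,S'\subseteq Q:=O_1\Delta J$, then $\|S\cap S'\|_\lambda=\mathcal O_\varepsilon(\|S\|_\lambda+\|S'\|_\lambda+\lambda|\partial Q|)$.*

Let $b_i:=(1+\varepsilon)^{-i}\mu(O_1)$, and let $I$ be the first index with $b_I<\varepsilon\min_e c(e)$. Let $\lambda_i$ be the largest scale with
$$F(\lambda_i)\le b_i\qquad\text{and}\qquad\lambda_i\,(n(\lambda_i)+1)\le\eta b_i .$$
These scales exist and are nonincreasing in $i$. Write $B^i:=B_{\lambda_i}$ and $Q^i:=Q_{\lambda_i}$.

Fix $i$, a scale $\lambda\le\lambda_i$, and $\zeta\in\{\eta,\sqrt\eta\}$. A *$\zeta$-piece* at $(i,\lambda)$ is a chain $S$ with $\|S\|_\lambda=\mathcal O_\varepsilon(\zeta b_i)$ that lies in some $Q_{\lambda'}$ with $\lambda'\ge\lambda$ and $\lambda'n(\lambda')=\mathcal O_\varepsilon(\eta b_i)$. For example, $Q^j$ is an $\eta$-piece for $i-3K\le j\le i$. A chain is *$\zeta$-tame* if it is a symmetric difference of $\mathcal O_\varepsilon(1)$ $\zeta$-pieces. Tame chains satisfy $\|S\|_\lambda=\mathcal O_\varepsilon(\zeta b_i)$.

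**Lemma 9.** *Applying $\mathcal O_\varepsilon(1)$ unions, intersections and differences to $\zeta$-tame chains gives a $\zeta$-tame chain.*

*Proof.* It suffices to intersect two pieces $S'\subseteq Q':=Q_{\lambda'}$ and $S''\subseteq Q'':=Q_{\lambda''}$, where $\lambda'\le\lambda''$. Apply part 2 of Lemma 8 at scale $\lambda'$ with $J=B_{\lambda''}$. It shows that $Q'\setminus Q''$ is a piece, and hence so is $Q'\cap Q''$. By part 3 inside $Q'$, the chain $S'\cap Q''$ is a piece. By part 3 inside $Q''$, so is $S'\cap S''$. ∎

An *$(i,\lambda)$-test* is a chain $T$ with $\|T\cap Q^j\|_\lambda\le\sqrt\eta\,b_i$ for all $j$ with $i-2K<j\le i$. For small $\eta$, each $\eta$-tame chain that we use is a test.

### The algorithm

Lemma 9 handles only boundedly many sets $Q^j$ at a time, so we use overlapping *runs*. There are *phases* $i=0,\dots,I$. Run $a\ge0$ is active in the phases with $aK\le i<(a+2)K$. Indices outside their ranges are ignored.

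A run maintains a chain $H$, initially empty, a partition of $H$ into *classes*, and a number $x_A\in[0,1]$ for each class $A$. When a class is cut, its parts inherit $x_A$. For any chain $A$ let $p_A:=\mu(A\cap O_1)/\mu(A)$. To *relax* a run means to replace each $x_A$ by the number $x'$ that (P2) provides for $(x_A,p_A)$.

The *energy* of a run is $\sum_A\mu(A)\psi(p_A)$, where $\psi:=1-h_0-h_1$. The function $\psi$ is concave and satisfies $0\le\psi(p)\le2\alpha\min\{p,1-p\}$. In particular, cutting classes never raises the energy.

**Algorithm 2.1** works as follows in phase $i$:

- (i) In each active run, cut all classes along $Q^i$. Add $Q^i\setminus H$ as a new class with $x=0$, add it to $H$, and relax. Together these operations form one *step*, of scale $\lambda_i$.
- (ii) Go through the scales $\lambda$ with $\lambda_i\ge\lambda>\lambda_{i+1}$ in decreasing order. Suppose the energy of an active run can be lowered by more than $\varepsilon b_i$ by cutting each class along three $(i,\lambda)$-tests, which may depend on the class. Then make these cuts and relax; this is a step of scale $\lambda$. Repeat as long as possible before moving to the next scale.

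After (i), each $B^i\cap A$ equals $A\cap O_1$ or $A\setminus O_1$. So the energy is at most $2\alpha b_i$, and each phase has $\mathcal O(1/\varepsilon)$ steps. Consequently a run creates only $\mathcal O_\varepsilon(1)$ classes. After a step of phase $i$ and scale $\lambda$, all classes of the active runs are $\sqrt\eta$-tame at $(i,\lambda)$.

### From probabilities to chains

For each run $a$, give every point of $\Gamma$ a *label* $\xi_a=(\sigma_a,\theta_a)$. Think first of independent uniform variables $\sigma_a\in(0,1)$ and $\theta_a\in\{0,\dots,K-1\}$.

In phase $i=aK+r$ with $0\le r<K$, a point *follows* run $a$ if $a=0$ or $\theta_a\le r$. Otherwise it follows run $a-1$. A point following run $a'$ is *flipped* if it lies in a class $A$ of that run and $\sigma_{a'}<x_A$. Let $X_t$ be the symmetric difference of $O_1$ with the set of flipped points after step $t$. The sequence starts with $X_0:=O_1$, counted in phase $0$, and ends with an additional empty chain.

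Only the position of $\sigma_a$ among the numbers $x_A$ of run $a$ matters. We may thus assume that $\xi_a$ takes $\mathcal O_\varepsilon(1)$ values.

We fix the labels deterministically using a theorem of Stromquist and Woodall [13]: given $d$ non-atomic probability measures on an interval and $z\in[0,1]$, some union of at most $d$ subintervals has measure $z$ under each of them. Repeated application splits all the measures in any prescribed proportions. The number of cuts is bounded in terms of $d$ and the number of parts.

For $a=0,1,\dots$ in turn, consider the sets $Q^j$ with $(a-1)K\le j<(a+3)K$. Cut their union into $\mathcal O_\varepsilon(1)$ cells along

- $O_1$ and these sets $Q^j$;
- all classes that ever occur in runs $a-1$, $a$ and $a+1$;
- the level sets of $\xi_{a-1}$.

Assign each cell to the first of these $Q^j$ that contains it. Lay the paths of $Q^j$ end to end, and label $\mathcal O_\varepsilon(1)$ subintervals so that every cell assigned to $Q^j$ is split according to the distribution of $\xi_a$. Labels outside the union are irrelevant. This construction has two properties.

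- **Fairness.** Every set described by $O_1$, the classes of runs $a-1$ and $a$, and the labels $\xi_{a-1},\xi_a$ has, within these classes, exactly its expected length under random labels.
- **Tameness.** In phase $i$, the level sets of the labels in use, restricted to the chains $H$ of the active runs, are $\eta$-tame. Indeed, they are built from subintervals of sets $Q^j$ with $i-3K\le j\le i$, and such a subinterval has at most $n(\lambda_j)+2$ boundary points.

The *potential* of a run is
$$\Phi:=\sum_A\mu(A)f(x_A,p_A)+(\alpha-2)\,\mu(O_1\setminus H).$$
Let $\Psi_t$ be the average of the potentials after step $t$, each run weighted by the probability of following it. We have $\Psi_0=(\alpha-2)b_0$.

**Lemma 10.** *If $t$ belongs to phase $i$, then $\Psi_t+\mu(X_t)=\mathcal O(b_i)$ and*
$$\sum_{j\ge t}\mu(X_j\Delta X_{j+1})\le\Psi_t+\mathcal O(\varepsilon b_i+b_I).$$

*Proof.* By fairness we may compute with random labels. Consider one run, and let $X$ be the chain obtained if all points follow it. After a step we have $f+h\le0$ on each class. Take for $y$ in the definition of $h$ the state of $B^i$ on that class. Since $X=B^i=O_1$ outside $H$, summing gives
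$$\Phi+\mathbb E\,\mu(X\Delta B^i)\le\alpha\mu(B^i)\le\alpha b_i .\tag{5}$$
This proves the first claim.

Cutting classes does not raise $\Phi$, by concavity. Adding a class does not raise it either, since $f(0,p)\le(\alpha-2)p$. By (P2), relaxing lowers $\Phi$ by at least the expected change $\sum_A\mu(A)|x_A-x'_A|$ of $X$.

In each phase $i'$, a further probability mass of at most $1/K$ moves to the newer run. By (5), this costs $\mathcal O(b_{i'}/K)$ in length and potential. These terms sum to $\mathcal O(\varepsilon b_i)$ over $i'\ge i$. The final move to the empty chain costs $\mathcal O(b_I)$. As $\Psi\ge0$, the second claim follows. ∎

Let $t$ be a step of phase $i$ and scale $\lambda$. Then $X_t\Delta O_1$ is $\sqrt\eta$-tame. For small $\eta$ there is therefore a chain $\tilde X_t$ with
$$\mu(X_t\Delta\tilde X_t)+\lambda|D(\tilde X_t)|\le\varepsilon^3b_i .\tag{6}$$
Leave the first and last chains unchanged. Since each phase has $\mathcal O(1/\varepsilon)$ steps, Lemma 10 remains valid for the chains $\tilde X_t$.

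We define $M_1$ by applying Lemma 3 to this sequence. Then $c(M_1)\le(\alpha-2+\mathcal O(\varepsilon))\,c(O_1)$.

## 6 Optimal Competitive Factor – Stage 2

Suppose that $2k\ge2$ points arrive, and let $\omega:=c(O_2)$. If $Y=\emptyset$, we reply using the empty chain. If $\varepsilon\omega>b_0$, we use $\tilde X_0$. In both cases Lemma 3 with $Y'=Y$ gives cost $(1+\mathcal O(\varepsilon))\omega$ and at most $k$ deletions. So assume that $b_I<\varepsilon\omega\le b_0$.

Let $\Lambda$ be the largest scale with $\Lambda\le\varepsilon\eta\omega/k$. Then $F(\Lambda)\le\mu(Y)+2k\Lambda\le2\omega$. Since $F(\lambda)-F(\lambda/2)\ge\lambda n(\lambda)/2$, we obtain
$$\sum_{\lambda\le\Lambda}\lambda\,(n(\lambda)+1)\le2F(\Lambda)+2\Lambda\le6\omega .$$

**Algorithm 2.2** works as follows:

- (i) Among the $\lceil6/(\varepsilon\eta)\rceil$ largest scales $\lambda\le\Lambda$, choose one with $\lambda(n(\lambda)+1)\le\varepsilon\eta\omega$.
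- (ii) Let $i$ be the last phase with $b_i\ge\max\{F(\lambda),\varepsilon\omega\}$.
- (iii) Let $t$ be the last step of phase $i$ whose scale is at least $\lambda$. Return the reply that Lemma 3 associates with $\tilde X_t$.

The choices give $\lambda\le\lambda_i$, so step $t$ exists. They also give $b_i=\mathcal O(\omega)$ and $\lambda k\le\eta b_i$. By (6), the number of deleted edges is at most $b_i/\lambda$. This is at most $\beta k$ for a constant $\beta$ that depends only on $\varepsilon$ and $\eta$.

It remains to bound the cost. If $F(\lambda)\le\varepsilon\omega$, then $b_i=\mathcal O(\varepsilon\omega)$, and Lemmas 3 and 10 give $c(M_2)\le(1+\mathcal O(\varepsilon))\omega$. We therefore assume $F(\lambda)>\varepsilon\omega$. Then $F(\lambda)>b_{i+1}$, and hence $\lambda>\lambda_{i+1}$. Thus, after step $t$, no cut along three $(i,\lambda)$-tests per class lowers the energy of an active run by more than $\varepsilon b_i$.

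Below, tameness refers to $(i,\lambda)$, and $j$ ranges over $i-2K<j\le i$. We first reroute $Y$ so that it is compatible with the sets $Q^j$.

**Lemma 11.** *There is a chain $Y'$ with $\partial Y'=\partial Y$ and $\mu(Y')\le\mu(Y)+\mathcal O_\varepsilon(\eta b_i)$ such that $Y'\Delta O_1=Z^*\Delta S'$. Here $Z^*$ is $\eta$-tame, $S'$ avoids all $Q^j$, and $\|S'\|_\lambda=\mathcal O_\varepsilon(\eta b_i)$.*

*Proof.* Start with $S=Y\Delta B_\lambda$. Apply part 1 of Lemma 8 successively for $J=O_1$ and for each $J=B^j$, always to the remainder $S'$ of the previous application. The corresponding forests $R$ are $Q_\lambda$ and $Q^j\Delta Q_\lambda$.

We obtain subchains $Z_1,Z_2,\dots$ of these forests and a final remainder $S'$. The remainder avoids all the forests, and hence all $Q^j$. Each of these chains has $\mathcal O_\varepsilon(\eta b_i/\lambda)$ boundary points, and
$$\sum_lw_\lambda(Z_l)+w_\lambda(S')\le w_\lambda(S)+\mathcal O_\varepsilon(\eta b_i).$$

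Each $Z_l$ is $\eta$-tame. This is clear if $Z_l\subseteq Q_\lambda$. If $Z_l\subseteq Q^j\Delta Q_\lambda$, then part 2 of Lemma 8 and (4) show that $Z_l\cap Q_\lambda$ is a piece. Hence so is $Z_l\setminus Q_\lambda\subseteq Q^j$.

For $\eta$-tame chains $Z,Z'$, Lemma 9 gives
$$w_\lambda(Z\Delta Z')=w_\lambda(Z)+w_\lambda(Z')-2w_\lambda(Z\cap Z')\le w_\lambda(Z)+w_\lambda(Z')+\mathcal O_\varepsilon(\eta b_i).$$
Let $Z$ be the symmetric difference of all $Z_l$. Then $Y':=B_\lambda\Delta Z\Delta S'$ and $Z^*:=Q_\lambda\Delta Z$ have the required properties. ∎

**Lemma 12.** $\Psi_t+\mu(X_t\Delta Y')\le\alpha\mu(Y')+\mathcal O(\varepsilon b_i)$.

*Proof.* By Lemmas 9 and 11, $T:=Y'\Delta O_1$ is an $(i,\lambda)$-test. For a chain $P$ define its *excess* as
$$\mu((X_t\Delta Y')\cap P)-\alpha\mu(Y'\cap P).$$
We show that the excess of $\Gamma$ is at most $-\Psi_t+\mathcal O(\varepsilon b_i)$.

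*Inside the classes.* Consider a class $A$ of a run that is followed with probability $\pi$. Among the points of $A$ that follow this run, let $A_1$ be the flipped ones and $A_0$ the others. By tameness of the labels, $A_0$ and $A_1$ are intersections of $A$ with tests. By fairness,
$$\mu(A_1)=\pi x_A\mu(A),\qquad\mu(A_0)=\pi(1-x_A)\mu(A),\qquad p_{A_0}=p_{A_1}=p_A .$$
So cutting out $A_0$ and $A_1$ leaves the energy unchanged. Cutting all classes further along $T$ therefore lowers the energy of the run by at most $\varepsilon b_i$.

For $P\in\{A_z\cap T,\ A_z\setminus T\}$, the excess of $P$ is at most $\mu(P)h_z(p_P)$ by the definition of $h_z$. Since $h_{1-z}$ is convex, the sum of these two bounds exceeds $\mu(A_z)h_z(p_A)$ by at most the drop in energy on $A_z$. Summing over the at most two runs, the total excess of all sets $A_z$ is at most
$$\sum\pi\mu(A)h(x_A,p_A)+2\varepsilon b_i\le-\sum\pi\mu(A)f(x_A,p_A)+2\varepsilon b_i .$$

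*Outside the classes.* Let $G$ be the rest of $\Gamma$. On $G$ we have $X_t=O_1=B^i$. By fairness, the remaining part of $\Psi_t$ equals $(\alpha-2)\mu(O_1\cap G)$.

The complement of $G$ is $\eta$-tame and avoids $S'$. Hence $T\cap G=T\Delta(Z^*\setminus G)$ satisfies $\|T\cap G\|_\lambda\le\varepsilon b_i$ for small $\eta$. It follows that
$$\mu(B^i\Delta(T\cap G))\ge F(\lambda)-\|T\cap G\|_\lambda\ge b_{i+1}-\varepsilon b_i\ge\mu(B^i)-2\varepsilon b_i .$$
The chain on the left agrees with $Y'$ on $G$ and with $B^i$ elsewhere. Thus $\mu(Y'\cap G)\ge\mu(O_1\cap G)-2\varepsilon b_i$. The excess of $G$ is therefore at most
$$\mu(O_1\cap G)-(\alpha-1)\mu(Y'\cap G)\le-(\alpha-2)\mu(O_1\cap G)+\mathcal O(\varepsilon b_i).$$
Adding the two bounds proves the lemma. ∎

Combining Lemmas 3, 10, 11 and 12 with (6), we obtain
$$c(M_2)\le\alpha\mu(Y)+c(O_2\setminus Y)+\mathcal O(\varepsilon\omega)\le(\alpha^*+\mathcal O(\varepsilon))\,c(O_2).$$
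Since $\varepsilon$ is arbitrary, this completes the proof of Theorem 2.

## A Omitted Proofs from Section 3

### A.1 Location of the minimum

**Lemma A.1.** *The minimum in (1) is attained at some $\gamma$ with $L_\gamma(-1)\ge0$, and $4<\alpha^*<4.7$.*

*Proof.* Let $\rho:=e^{s_1/\gamma}$. The definitions give
$$\frac1\gamma=1+\frac1\rho-\ln\rho,\qquad\frac{s_1}{1+s_1}=\frac{\rho\ln\rho}{\rho+1},\qquad m_1+2=(\rho+1)(1+s_1).$$
So $\gamma$, $s_1$ and $m_1$ increase with $\rho$. At $s_1=1/3$ we have $1.514<\rho<1.515$, and $a:=2/m_1$ lies in $(1.477,1.48)$.

For $s_1<1$, put $\phi(u):=2+u+u\ln(u/m_1)$. Separating variables yields
$$\int_{m_1}^{m(1)}\frac{du}{\phi(u)}=t:=\ln\frac2{1+s_1}.\tag{7}$$

*The range $s_1\ge1/3$.* If $s_1\ge1$, then $L(-1)\ge1$ and $\gamma>1$, so $L(1)\ge2\gamma+2>4$. If $1/3\le s_1<1$, Jensen's inequality gives
$$\int_{m_1}^{em_1}\frac{du}{\phi(u)}=\int_0^1\frac{dz}{1+z+ae^{-z}}\ge\frac1{1.5+a(1-1/e)}>0.41>\ln1.5\ge t .$$
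Hence $m(1)\le em_1$. This means $v(1)\le2$, that is, $L(-1)\ge0$. At $s_1=1/3$ it also gives $m(1)<3.7$, so $\alpha^*<4.7$. Moreover, $(m+2)/(1+s)$ is nondecreasing, so $L(1)\ge2\rho+1>4$. Since $L_\gamma(1)$ is continuous in $\gamma$ and at least $2\gamma$, it attains a minimum over this range.

*The range $s_1\le1/3$.* It suffices to show that $m(1)$ decreases in $\rho$ whenever $m(1)\le3.7$. Then no parameter in this range improves on $s_1=1/3$. Differentiating (7) gives
$$\frac{\rho+1}{\phi(m(1))}\cdot\frac{d\,m(1)}{d\rho}=1-(1+a)\Bigl(2+s_1+\frac{s_1}\rho\Bigr)\int_{m_1}^{m(1)}\frac{u\,du}{\phi(u)^2}.$$
The function $\phi(u)/u$ is convex in $\ln u$. As $a>1.477$, on $[m_1,3.7]$ it is at most
$$\max\{1+a,\ 1.541+\ln(1.85a)\}\le1.03(1+a).$$
So the integral is at least $t/(1.03(1+a))$. Finally,
$$\Bigl(2+s_1+\frac{s_1}\rho\Bigr)t\ge(2+1.66s_1)\ln\frac2{1+s_1}>1.035,$$
because the middle expression is decreasing in $s_1$ and exceeds $1.035$ at $1/3$. Thus the derivative is negative. ∎

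### A.2 A family of solutions

Substitute $s=1-2x$, $q=\alpha(1-2p)$ and $W=\alpha-1-2f$. Then $2h=1-\alpha+g(s,q)$, where
$$g(s,q):=\tfrac{1+s}2|q-1|+\tfrac{1-s}2|q+1| .$$
This function is convex in $q$, $1$-Lipschitz in $s$, and satisfies $g(-s,-q)=g(s,q)$.

The function $f$ is an $\alpha$-potential exactly when $W$, on $[-1,1]\times[-\alpha,\alpha]$, is at most $\alpha-1$, convex in $q$, $1$-Lipschitz in $s$, and has the following property: for all $(s,q)$ there is an $s'$ with
$$W(s',q)\ge g(s',q)\qquad\text{and}\qquad W(s,q)\le W(s',q)-|s-s'| .\tag{8}$$

Fix $\gamma$ and note that $-L(-s)<L(s)$. Let $\ell_s$ be the affine function that agrees with $g(s,\cdot)$ at these two points, and let $\tau(s)$ be its slope. For $s\ge0$ we have $\ell_s(q)=L(s)-s+\tau(s)(q-L(s))$, with
$$\tau=\tanh\frac s{2\gamma}\quad(s\le s_1),\qquad\tau=1-\frac{2(1+s)}{mv+2}\quad(s\ge s_1).$$
In the second range, $(mv+2)'=(mv+2)(v+1)/(1+s)$. In both ranges, differentiation gives
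$$L'(s)\,(1-\tau(s))=2,\qquad\tau'(s)\,\bigl(L(s)+L(-s)\bigr)=2 .$$
Consequently the affine function $\partial_s\ell_s$ equals $1$ at $q=L(s)$ and $-1$ at $q=-L(-s)$. By symmetry this also holds for $s<0$. Define
$$W_\gamma(s,q):=\max_{s'\in[-1,1]}\bigl(\ell_{s'}(q)-|s-s'|\bigr).$$
This function is convex in $q$, $1$-Lipschitz in $s$, and continuous in $\gamma$.

For $|q|\le L(1)$, the set $I_q:=\{s:-L(-s)\le q\le L(s)\}$ is a nonempty interval. The derivative $\partial_s\ell_s(q)$ exceeds $1$ to the left of $I_q$, lies in $[-1,1]$ on $I_q$, and is below $-1$ to its right. So the maximum is attained at the point of $I_q$ nearest to $s$. This has three consequences.

- For $s\in I_q$ we have $W_\gamma(s,q)=\ell_s(q)\ge g(s,q)$.
- $W_\gamma$ satisfies (8).
- $W_\gamma(s,q)\le g(s,q)$ unless $-L(-s)<q<L(s)$.

### A.3 Proof of Lemma 5

*Part 1.* Take $\gamma$ from Lemma A.1 and $\alpha=L(1)=\alpha^*$. Then $W_\gamma(s,\pm\alpha)=\alpha-2\pm s$, so $W_\gamma\le\alpha-1$ by convexity. Thus $W_\gamma$ defines a potential $f$.

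We have $f(0,p)\le(\alpha-1-\ell_1(q))/2$. The right side is affine in $p$ and vanishes at $p=0$. Since $L(-1)\ge0$, we have $\ell_1(0)\ge g(1,0)=1$. So the right side is at most $(\alpha-2)/2$ at $p=1/2$, and its slope is at most $\alpha-2$.

*Part 2.* Suppose that $W$ comes from an $\alpha$-potential with $1\le\alpha<\alpha^*$. By (P1), $W$ is upper semicontinuous. At $q=\pm\alpha$, property (8) forces $s'=\pm1$, so $W(s,\pm\alpha)\le\alpha-2\pm s$. Define
$$\delta(\gamma):=\min_{|s|\le1,\ |q|\le\alpha}(W_\gamma-W),\qquad\delta_0(\gamma):=(1-\tau(1))\,(L(1)-\alpha)>0 .$$
Both are continuous in $\gamma$. Since $W_\gamma(s,\alpha)\ge\ell_1(\alpha)-(1-s)=\alpha-2+s+\delta_0$, we have $W_\gamma-W\ge\delta_0$ at $q=\alpha$. By symmetry the same holds at $q=-\alpha$.

**Claim.** *If $\delta(\gamma)>0$, then $\delta(\gamma)\ge\delta_0(\gamma)$.*

Choose a minimizer $(s,q)$ with $q$ as large as possible, and take $s'$ from (8). As $W_\gamma$ is $1$-Lipschitz in $s$, the point $(s',q)$ is also a minimizer. At this point $W_\gamma>W\ge g$, so $-L(-s')<q<L(s')$. Hence $W_\gamma(s',\cdot)$ is affine near $q$, and $W_\gamma-W$ is concave there. If $|q|<\alpha$, this concave function has an interior minimum and is locally constant, contrary to the choice of $q$. So $|q|=\alpha$, which proves the claim.

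The set of $\gamma$ with $\delta(\gamma)>0$ is therefore open and closed in $(1/2,\infty)$. It contains all large $\gamma$, because $W_\gamma\ge\ell_0-1=2\gamma-1$. Hence $\delta\ge\delta_0$ for every $\gamma$.

By (8), some $s$ has $W(s,0)\ge g(s,0)=1$. On the other hand, $\ell_s(0)$ is even in $s$ and nonincreasing for $s\ge0$, so $W_\gamma(s,0)\le2\gamma$. We conclude that
$$\delta_0(\gamma)\le2\gamma-1\qquad\text{for all }\gamma>1/2 .\tag{9}$$

Now let $\gamma\downarrow1/2$. Then $s_1,m_1\to0$ and $2\gamma-1\le2s_1\le m_1$. Once $m\ge1$ we have $v'\le v+2$, so $v(1)=\mathcal O(\ln(1/m_1))$. Since $m(1)\ge\alpha^*-1>2$,
$$\delta_0=\frac{4\,(m(1)+1-\alpha)}{m(1)v(1)+2}\ge\frac{2(\alpha^*-\alpha)}{(\alpha^*-1)\,v(1)} .$$
For small $m_1$ this exceeds $m_1$, contradicting (9). ∎

## B Omitted Proofs from Section 5

By subdividing edges, we may treat any finite family of chains as edge sets of a finite graph.

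**Lemma B.1.** *Let $R$ be a forest and $S$ a chain. There are $Z\subseteq R$ and $S'\subseteq S\setminus R$ with $\partial Z\,\Delta\,\partial S'=\partial S$ and $|\partial Z|,|\partial S'|\le3|\partial S|+|\partial R|$.*

*Proof.* Contract each of the at most $|\partial R|/2$ components of $R$. In the contracted graph, $S\setminus R$ has at most $|\partial S|$ odd vertices. Delete cycles and loops from it to obtain a forest $S'$ with the same odd vertices.

This forest has at most $|\partial S|$ leaves, so its degrees at the contracted vertices sum to at most $|\partial R|+|\partial S|$. Hence $|\partial S'|\le2|\partial S|+|\partial R|$ in $\Gamma$. The set $\partial S\,\Delta\,\partial S'$ lies in $R$ and meets each component in an even number of points. It is therefore the boundary of some $Z\subseteq R$. ∎

*Proof of Lemma 8.* Write $w=w_\lambda$.

*Part 1.* Take $Z$ and $S'$ from Lemma B.1, and let $T:=S\setminus S'$. Then $\partial T=\partial Z$. Apply Lemma B.1 again, to the forest $R\setminus Z$ and the chain $T$. We obtain $Z_1\subseteq R\setminus Z$ and $T'\subseteq T\setminus(R\setminus Z)$ with $\partial(T\setminus T')=\partial Z_1$ and $|\partial Z_1|=\mathcal O(N)$.

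The disjoint union of $R\setminus(Z\cup Z_1)$ and $T'$ has boundary $\partial R$. Since $J$ is tight, $w(Z)+w(Z_1)\le w(T')$. Therefore
$$w(Z)\le w(T)-w(T\setminus T')-w(Z_1)\le w(T)+2\lambda|\partial Z_1| .$$
Adding $w(S')$ to both sides proves part 1.

*Part 2.* Apply part 1 to $S=Q_\lambda$, and let $C:=Q_\lambda\Delta(Z\cup S')$. Then $\partial C=\emptyset$, and $O_1\Delta C=B_\lambda\Delta(Z\cup S')$ has length at most $\mu(O_1)+\mathcal O(\lambda N)$. By (3), $\mu(C)=\mathcal O(\lambda N/\varepsilon)$. It remains to note that $C\cap R=Z\Delta(Q_\lambda\cap R)$.

*Part 3.* Let $S_1$ be any chain and $E:=S\Delta S_1$. Lemma B.1, applied to $Q$ and $S_1$, gives $Z\subseteq Q$ and $S_2\subseteq S_1\setminus Q\subseteq E$. The chain $C:=S\Delta Z\Delta(E\setminus S_2)$ has empty boundary, and $C\setminus Q\subseteq E$. Hence
$$\mu(O_1\Delta C)+\mu(J\Delta C)\le\mu(O_1)+\mu(J)+2\mu(E).$$
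Tightness of $J$ and (3) give $\mu(C)\le6\mu(E)/\varepsilon$. Thus $\mu(S\Delta Z)=\mathcal O_\varepsilon(\mu(E))$, while $|\partial Z|\le3|\partial S_1|+|\partial Q|$.

Choose $S_1$ near-optimal in the definition of $\|S\|_\lambda$, and approximate $S'$ by a chain $Z'\subseteq Q$ in the same way. Then $S\cap S'$ differs from $Z\cap Z'$ in length at most $\mu(S\Delta Z)+\mu(S'\Delta Z')$, and (4) bounds $|\partial(Z\cap Z')|$. This proves part 3. ∎
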